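\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Algorithm}{Algorithm}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\idc}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\lmu}{\underline\mu}
\newcommand{\umu}{\overline\mu}
\newcommand{\lp}{\underline p_K}
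\newcommand{\sfm}{\mathsf m}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfX}{\mathsf X}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\norm}[1]{\|#1\|_2}

\title{Single-Index Bandits by Counting Inversions:\\ A Short Proof of the Regret Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric contextual bandits become hard to learn as the dimension of the context grows. Ma and Cai showed that if the reward of each arm depends on the context through one unknown projection, then a batched algorithm based on maximum rank correlation has regret $n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}$ up to logarithmic factors. Here $\beta$ is the smoothness and $\alpha$ is the margin parameter, and the rate is that of a one-dimensional problem.

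We give a short, self-contained proof of this theorem, for the same algorithm and the same class of instances, with a slightly smaller power of the logarithm. We condition on the contexts and count the pairs that a wrong index puts in the wrong order. The bounded differences inequality then shows that the index is estimated at the parametric rate, up to a logarithm. No $U$-process theory, chaining or curvature lemma is needed.
\end{abstract}

\section{Introduction}

Many sequential decisions, such as which treatment to assign or which item to display, are made after seeing side information. \textit{Contextual bandits} model this situation. When the rewards are only assumed to be smooth, the best possible regret deteriorates quickly with the dimension of the context \cite{RZ,PR,HKM}. The \textit{single-index model} avoids this by letting each reward be an unknown function of one unknown linear score.

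The problem is as follows. The vectors $(X_t,Y_t^{(1)},\dots,Y_t^{(K)})$, $t=1,\dots,n$, are i.i.d. In round $t$ the learner sees $X_t\in\R^d$, pulls an arm $\pi_t\in[K]$ and observes only $Y_t^{(\pi_t)}$. With $g_k(x)=\E[Y^{(k)}\mid X=x]$, the gaps and the regret are
\[
\Delta_k(x)=\max_{l\in[K]}g_l(x)-g_k(x),\qquad \Reg(\pi)=\E\sum_{t=1}^n\Delta_{\pi_t}(X_t).
\]
Ma and Cai \cite{MC} study rewards $g_k(x)=f_k(v_k^\top x)$. Their main theorem \cite[Theorem~5.1]{MC} says that a batched elimination policy attains the regret of a one-dimensional nonparametric bandit. The central difficulty is to estimate each $v_k$, from adaptively collected data, at nearly the parametric rate and with very high probability. The estimator maximizes a discontinuous $U$-statistic. The usual analysis of such estimators, which \cite{MC} follows, goes through the Hoeffding decomposition of a $U$-process. We show that counting is enough.

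\subsection{Main contribution}

We prove \cite[Theorem~5.1]{MC} in full, using no result of that paper. The proof has three parts.

\begin{itemize}
\item \textit{Index estimation by counting inversions.} Fix the $N$ contexts of a sample. A direction at distance $\rho$ from the true index inverts at least of order $N^2\rho$ pairs whose index values differ by about $\rho$. It therefore loses of order $N^2\rho^2$ concordant pairs in expectation. Each observation lies in only $O(N\rho)$ inverted pairs, so the loss fluctuates by $O(N^{3/2}\rho)$. The mean dominates once $\rho$ is somewhat larger than $N^{-1/2}$, and there are only polynomially many orderings to rule out.

\item \textit{Link estimation from the same counts.} A polynomial has few roots, and few design points lie near them. This gives the stability of the local polynomial fit. It rests on the same uniform law of large numbers as the first part, and it involves no Gram matrix.

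\item \textit{Bandit sampling by domination.} Both arguments use only upper and lower bounds on the probabilities of sets. These pass to the sampling law of an arm with the loss of one factor, $K/\lp$.
\end{itemize}

The only outside tools are the textbook inequalities stated in Section~\ref{sec:tools}.

\subsection{Related literature}

Nonparametric bandits under a margin condition were studied in \cite{RZ,PR,HKM}, and our final summation over epochs is the standard one from that literature. Single-index bandits with other sampling models or other estimators appear in \cite{AS,ABS,DBG}. The model, the assumptions and the algorithm below are those of \cite{MC}. So is the idea of trapping the active arms between two level sets of the gap, which we prove as Lemma~\ref{lem:sandwich}.

\paragraph*{Rank estimators.} The maximum rank correlation (MRC) estimator is due to Han \cite{Han}. Its parametric rate was proved by Sherman \cite{Sherman} and extended to growing dimension by Fan, Han, Li and Zhou \cite{FHLZ}. Both use the Hoeffding decomposition and maximal inequalities for degenerate $U$-processes. The work closest to our argument is that of Cl\'emen\c{c}on, Lugosi and Vayatis \cite{CLV}. They obtain fast rates in ranking from the small variance of the H\'ajek projection, together with a moment inequality for the degenerate part. Our bound on the inversions per observation is a fixed-design counterpart of their variance condition. After conditioning on the design, no degenerate part is left to control.

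Comparing two orderings through their inverted pairs is familiar from noisy sorting \cite{BM}, where the comparisons are independent. The polynomial bound on the number of linear orderings goes back to Cover \cite{Cover}.

\paragraph*{Local polynomials.} On regular sets, local polynomials are usually analyzed through the smallest eigenvalue of a Gram matrix \cite{AT}. We use instead a crude discrete inequality of Remez type, proved by the classical device of staying away from the roots; see \cite{BE} for such inequalities. A union bound over the finitely many windows of a fixed design is used for local averages in \cite{BPS}. Table~\ref{tab} compares our proof with the route described in \cite{MC}.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
step & \cite{MC} & this paper\\
\midrule
signal for the index & curvature of the population criterion & a count of inverted pairs\\
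noise for the index & Hoeffding decomposition of a $U$-process & bounded differences, given the design\\
adaptive sampling & the assumptions are shown to be inherited & inequalities between measures\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:offline} gives the two offline estimation bounds. Section~\ref{sec:bandit} describes the policy and the remaining assumptions, and Section~\ref{sec:rates} states the regret bound. Section~\ref{sec:disc} discusses its scope. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notation}

The letter $n$ is always the horizon, and $N$ is the size of a regression sample. We write $\widetilde x$ for the last $d-1$ coordinates of $x$, and $v\circ A=\{v^\top x:x\in A\}$. The Lebesgue measure of $J\subseteq\R$ is $|J|$, and $\#I$ is the size of a finite set. Inequalities between measures hold setwise. We put $b=\beta\wedge1$ and let $p$ be the largest integer strictly below $\beta$.

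The \textit{class constants} are $\alpha,\beta,L$ and the constants in the assumptions, other than $K$ and $\lp$. Those two enter through a parameter $\kappa\ge1$, which equals $K/\lp$ in the bandit problem. Unless stated otherwise, $C,C_1,C_2,\dots$ and $c_1,c_2$ are positive numbers determined by the class constants and $\kappa$. They and their reciprocals are at most polynomial in $\kappa$.

\section{The Single-Index Reward Model}\label{sec:model}

The law $P_X$ of the context has compact support $\cX$, and $\norm x\le C_\cX$ on $\cX$. The indices $v_k$ lie in a known compact set $\cV\subseteq\{v:v_1=1\}$. The links $f_k:\R\to[0,1]$ belong to the H\"older class $\mathcal H(\beta,L)$ of \cite{MC}. We need only two properties of a member $f$ of this class. If $q_t$ is its Taylor polynomial of degree $p$ at $t$, then for all $s,t\in\R$,
\begin{equation}\label{eq:holder}
|f(s)-f(t)|\le L|s-t|^b,\qquad |f(s)-q_t(s)|\le L|s-t|^\beta .
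\end{equation}

\begin{Assumption}[Response]\label{as:model}
For each $k$, the law of $Y=Y^{(k)}$ given $X$ depends only on $W=v_k^\top X$ and has mean $f_k(W)$. The residual $\xi=Y-f_k(W)$ satisfies $\E[\exp(\xi^2/\sigma^2)\mid X]\le2$. For an independent copy $(W',Y')$,
\[
\psi_k(w,w'):=\tfrac12\,\E[\sgn(Y-Y')\mid W=w,\,W'=w']\ \ge\ 0\qquad\text{whenever }w\ge w'.
\]
\end{Assumption}

A set $A\subseteq\R$ is \textit{$(c_0,r,r')$-regular} if $|A\cap[w-s,w+s]|\ge2c_0s$ for all $w\in A$ and $r'<s\le r$.

\begin{Assumption}[Index distribution]\label{as:index}
For each $k$, the set $v_k\circ\cX$ is $(c_0,r_0,0)$-regular, and $v_k^\top X$ has a density that lies between $\lmu$ and $\umu$ on this set.
\end{Assumption}

\section{A Fixed-Design Analysis of Single-Index Regression}\label{sec:offline}

In this section we consider one arm, with index $v_0$, link $f$, reward function $g$ and concordance function $\psi$.

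\subsection{The estimator}

\begin{Algorithm}[Single-index regression \cite{MC}]\label{alg:reg}
The input is a sample of size $N$.
\begin{enumerate}
\item Split the sample evenly, by a rule that does not look at the data.
\item On the first half, let $\widehat v$ maximize
$\Gamma(v)=\sum_{i\ne j}\idc\{Y_i>Y_j\}\,\idc\{v^\top X_i>v^\top X_j\}$ over $\cV$.
\item On the second half, set $T_i=\widehat v^\top X_i$. For $t=\widehat v^\top x$, let $\widehat g(x)=\widehat q(t)$, where $\widehat q$ minimizes $\sum_{i:|T_i-t|\le h}(Y_i-q(T_i))^2$ over polynomials of degree at most $p$, and
\begin{equation}\label{eq:h}
h=\Big(\frac{\log N}{N}\Big)^{\frac1{2\beta+1}}\vee C_\sfH\Big(\frac{d+\log^2n}{N}\Big)^{\frac12}.
\end{equation}
\item Optionally, exchange the halves and average the two estimates.
\end{enumerate}
Ties and degenerate cases may be resolved by any measurable rule.
\end{Algorithm}

\begin{Remark}
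In \cite{MC} the letter $n$ denotes both the sample size and the horizon. At failure probability $\varepsilon$, their estimation theorem \cite[Theorem~3.5]{MC} puts $\log^2(1/\varepsilon)$ in the second term of the bandwidth. A regret bound needs $\varepsilon$ to be a negative power of the horizon, so we read that logarithm as $\log n$. In the first term, $\log N$ may be replaced by $\log n$ with no change to the proofs.
\end{Remark}

\subsection{Error bounds for the index and the link}

The contexts on which an arm is pulled do not follow $P_X$. We therefore allow a general sampling law.

\begin{Definition}[Nondegenerate law]\label{def:nondeg}
A law $P^*$ on $\cX$ is \textit{nondegenerate} for the arm if there is an interval $J_0$ with $|J_0|\ge\ell_1$ such that:
\begin{enumerate}
\item[(a)] $\psi(w,w')\ge c_\sff(w-w')$ for all $w,w'\in J_0$ with $0\le w-w'\le r_\sff$;
\item[(b)] under $P^*$, the conditional density of $v_0^\top X$ given $\widetilde X$ is almost surely at least $\lmu_1$ on $J_0$;
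\item[(c)] under $P^*$, $\lambda_{\min}(\Cov(\widetilde X))\ge c_\sfX$.
\end{enumerate}
\end{Definition}

\begin{Assumption}[Sampling law]\label{as:Q}
The pairs $(X_i,Y_i)$, $i\in[N]$, are i.i.d., with $2\le N<n$ and $n\ge8$. The response obeys Assumption~\ref{as:model}, and $X_i$ has a law $Q$ on $\cX$. Under $Q$ the density of $v_0^\top X$ is at most $\kappa\umu$, and $Q\ge P^*/\kappa$ for some nondegenerate $P^*$.
\end{Assumption}

Both bounds are stated in terms of
\[
\eta=16\sqrt{d\log n/N}.
\]

\begin{Theorem}[Index error]\label{thm:index}
There are $c_1,C_1$ such that the following holds under Assumption~\ref{as:Q}. If $\eta\le c_1$, then with probability at least $1-2n^{-3}$ every maximizer $\widehat v$ of $\Gamma$, computed on the $N$ observations, satisfies $\norm{\widehat v-v_0}\le C_1\eta$.
\end{Theorem}

\begin{Theorem}[Plug-in error]\label{thm:link}
Let $\gamma\in(0,1]$. There are $C_3,C_4$, which also depend polynomially on $1/\gamma$, such that the following holds under Assumption~\ref{as:Q}. Fix $v\in\cV$ and put $\zeta=C_\cX\norm{v-v_0}$. Compute $\widehat g$ from the $N$ observations as in step~3, with $v$ in place of $\widehat v$ and with any fixed bandwidth $h\ge C_3(\eta+\zeta)$. Then with probability at least $1-2n^{-3}$,
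\[
|\widehat g(x)-g(x)|\le C_4\Big(h^\beta+\zeta^b+\sqrt{\frac{\log n}{Nh}}\Big)
\]
simultaneously for all $x\in\cX$ such that
\begin{equation}\label{eq:mass}
Q\big(|v_0^\top X-v_0^\top x|\le h/2\big)\ge\gamma h .
\end{equation}
\end{Theorem}

\section{The Batched Bandit Policy}\label{sec:bandit}

\subsection{Elimination in epochs}

Let $\epsilon_m=c_\epsilon2^{-m}$ and
\[
n_m=\Big\lceil C_\cT\Big(\frac{d+\log^2n}{\epsilon_m^{2/b}}+\Big(\frac{\log n}{\epsilon_m^2}\Big)^{\frac{2\beta+1}{2\beta}}\Big)\Big\rceil .
\]
The rounds are cut into consecutive epochs $\cT_1,\dots,\cT_M$ of lengths $n_m$, and the last epoch is truncated at the horizon. For a set $\cK$ of arms and estimates $\widehat g=(\widehat g_k)_k$, define the filter
\[
F_x(\cK,\widehat g,\epsilon)=\Big\{k\in\cK:\ \max_{l\in\cK}\widehat g_l(x)-\widehat g_k(x)\le\epsilon\Big\}.
\]

\begin{Algorithm}[The policy $\widehat\pi$ of \cite{MC}]\label{alg:bandit}
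Start from $\cK_0(x)=[K]$ and $\widehat g_{k,0}=0$. For $m=1,\dots,M$:
\begin{enumerate}
\item In each round $t\in\cT_m$, pull an arm chosen uniformly from $\cK_{m-1}(X_t)$.
\item For each $k$, compute $\widehat g_{k,m}$ by Algorithm~\ref{alg:reg} from the data $\cS_{k,m}$ of arm $k$ in this epoch.
\item Set $\cK_{m-1/2}(x)=F_x(\cK_{m-1}(x),\widehat g_{\cdot,m-1},\epsilon_m)$ and then $\cK_m(x)=F_x(\cK_{m-1/2}(x),\widehat g_{\cdot,m},\epsilon_m)$.
\end{enumerate}
\end{Algorithm}

\subsection{Assumptions on the decision regions}

Write $\cR_k(\delta)=\{x\in\cX:\Delta_k(x)\le\delta\}$. Arm $k$ is optimal on $\cQ_k=\cR_k(0)$.

\begin{Assumption}[Decision regions]\label{as:regions}
For each $k$:
\begin{enumerate}
\item[(i)] $P_X(\cQ_k)\ge\lp$, and $P_X(\cdot\mid\cQ_k)$ is nondegenerate for arm $k$.
\item[(ii)] For $n^{-\frac\beta{2\beta+1}}\le\delta\le\delta_1$, the set $v_k\circ\cR_k(\delta)$ is $(c_0,\,c_\sfm\delta^{1/\beta},\,c_\sfm n^{-\frac1{2\beta+1}})$-regular, and under $P_X(\cdot\mid\cR_k(\delta))$ the density of $v_k^\top X$ is at least $\lmu_\sfm$ on its support.
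\end{enumerate}
\end{Assumption}

\begin{Assumption}[Margin]\label{as:margin}
For $0<\delta\le\delta_0$, $\ \PP(0<\Delta_k(X)\le\delta\text{ for some }k)\le C_\alpha\delta^\alpha$.
\end{Assumption}

Every instance in the class $\mathcal P$ of \cite[Definition~4.3]{MC} satisfies our assumptions. Assumptions~\ref{as:model}, \ref{as:index} and~\ref{as:margin} restate their Assumptions~2.1, 3.2.2 and~4.2. Assumption~\ref{as:regions} follows from their Assumption~4.1, whose first part we use only in integrated form.

The class constants also bound the dimension, because
\begin{equation}\label{eq:dim}
(d-1)\,c_\sfX\le\operatorname{tr}\Cov(\widetilde X\mid X\in\cQ_k)\le C_\cX^2 .
\end{equation}
The constant in \cite[Theorem~5.1]{MC} is allowed to depend on $d$ through the class constants, and ours does so in the same sense.

\section{The Regret Bound}\label{sec:rates}

As in \cite{MC}, we take $c_\epsilon\le0.6(\delta_0\wedge\delta_1\wedge1)$ and let $C_\sfH$ and $C_\cT$ be large constants. The threshold for $C_\sfH$ is polynomial in $\kappa=K/\lp$, and the threshold for $C_\cT$ is polynomial in $\kappa$ and $C_\sfH$. Apart from this, they depend only on the class constants.

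\begin{Theorem}[Upper bound]\label{thm:main}
Let $\beta\ge\frac12$ and $n\ge2$. Under Assumptions~\ref{as:model}, \ref{as:index}, \ref{as:regions} and~\ref{as:margin},
\[
\Reg(\widehat\pi)\le C(\log n)^{\frac{1+\alpha}2}\,n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}+C\log^3n .
\]
The constant $C$ depends only on the class constants, $c_\epsilon$, $\kappa$ and $C_\cT$, and it is polynomial in the last two.
\end{Theorem}

\begin{Corollary}[Theorem~5.1 of \cite{MC}]\label{cor:MC}
Suppose that $d\lesssim n^{\frac{1\wedge(2\beta-1)}{2\beta+1}}$, and let $\iota_1=\frac1{2\beta}+\frac{\beta(1+\alpha)}{2\beta+1}+\idc\{\alpha\beta\ge\beta+1\}$. Then, with $C$ as above,
\[
\sup_{\mathcal P,\,\mathcal H(\beta,L)}\Reg(\widehat\pi)\le C(\log n)^{\iota_1}\Big[n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}\vee1\Big]+C(d+\log^2n)\log n .
\]
\end{Corollary}

When $\alpha\beta<\beta+1$, the exponent $\frac{1+\alpha}2$ is strictly smaller than $\iota_1$.

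\section{Discussion}\label{sec:disc}

A uniform law of large numbers at the ordinary rate $\eta$ suffices for the whole proof, with no localization. The reason is that we apply it only to thin slabs of width at least a multiple of $\eta$. The quadratic signal $\rho^2$ arises as a product: a fraction $\rho$ of the pairs, each with a loss of order $\rho$.

This paper concerns only the main upper bound of \cite{MC}. We do not reprove the lower bounds, the adaptation results, or the bound in growing dimension, where the design is not bounded. Theorem~\ref{thm:index} has $d\log n$ where \cite[Theorem~3.5]{MC} has $d+\log^2(1/\varepsilon)$. By \eqref{eq:dim} this costs nothing here, but it would cost a logarithmic factor in growing dimension.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Standard inequalities and the design event}\label{sec:tools}

We use the following facts.
\begin{enumerate}
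\item[(F1)] The sets $\{x:u^\top x\ge t\}$, with $u\in\R^d$ and $t\in\R$, cut out at most $(N+1)^{d+1}$ subsets of any $N$ points \cite[Chapter~13]{DGL}. If a class of sets cuts out at most $s$ subsets of any $N$ points, then the empirical measure $Q_N$ of $N$ i.i.d.\ draws from $Q$ satisfies $\PP(\sup_A|Q_N(A)-Q(A)|>y)\le8se^{-Ny^2/32}$ \cite[Theorem~12.5]{DGL}.
\item[(F2)] If $S$ is a function of $N$ independent variables, and changing one of them changes $S$ by at most $D$, then $\PP(S\le\E S-y)\le\exp(-2y^2/(ND^2))$ for $y>0$ \cite{McD}.
\item[(F3)] If the $\xi_i$ are independent and centered with $\E\exp(\xi_i^2/\sigma^2)\le2$, then $\PP(|e^\top\xi|>y)\le2\exp(-cy^2/\sigma^2)$ for each unit vector $e$, with $c>0$ absolute \cite[Theorem~2.6.3]{Ver}.
\item[(F4)] A binomial variable with mean $\nu$ is below $\nu/2$ with probability at most $e^{-\nu/8}$ (Chernoff's bound).
\end{enumerate}

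Under Assumption~\ref{as:Q}, put $W_i=v_0^\top X_i$. Let $\cE$ be the event that the $W_i$ are distinct and that
\begin{equation}\label{eq:ulln}
|Q_N(A)-Q(A)|\le\eta\quad\text{for all }A=\{x:v_0^\top x\in J,\ u^\top x\ge t\},
\end{equation}
where $J$ is any interval, $u\in\R^d$ and $t\in\R$. These sets cut out at most $(N+1)^{d+3}\le n^{d+3}$ subsets of $N$ points. By (F1), $\PP(\cE^c)\le8n^{d+3-8d}\le n^{-3}$. Taking $u=0$ and $t=0$ shows that on $\cE$,
\begin{equation}\label{eq:count}
\#\{i:W_i\in J\}\le N(\kappa\umu|J|+\eta)\quad\text{for every interval }J.
\end{equation}
In the next two proofs we fix contexts $X_1,\dots,X_N$ in $\cE$. All probabilities and expectations involving the responses are conditional on these contexts, so the $Y_i$ are independent.

\subsection{Proof of Theorem~\ref{thm:index}}

Put $a=c_\sfX/(8C_\cX)$ and $\rho_0=(r_\sff\wedge\frac{\ell_1}3)/(2a)$. Call $v\in\cV$ \textit{distant} if
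\[
\rho:=\norm{v-v_0}\wedge\rho_0\ \ge\ C_1\eta ,
\]
where $C_1\ge1$ is chosen below. With $c_1=\rho_0/C_1$, it is enough to show that no distant $v$ maximizes $\Gamma$.

\medskip\noindent\textit{Step 1: reduction to inversions.} Define
\[
E(v)=\{(i,j):W_i>W_j,\ v^\top X_i\le v^\top X_j\},\qquad S(v)=\sum_{(i,j)\in E(v)}\sgn(Y_i-Y_j).
\]
A pair with $W_i>W_j$ that is not in $E(v)$ contributes equally to $\Gamma(v_0)$ and $\Gamma(v)$. A pair in $E(v)$ contributes $\idc\{Y_i>Y_j\}$ to $\Gamma(v_0)$ and at most $\idc\{Y_j>Y_i\}$ to $\Gamma(v)$. Hence $\Gamma(v_0)-\Gamma(v)\ge S(v)$, and every maximizer has $S(v)\le0$. Now fix a distant $v$.

\medskip\noindent\textit{Step 2: each observation lies in few inversions.} If $(i,j)\in E(v)$, then
\[
0<W_i-W_j\le(v_0-v)^\top(X_i-X_j)\le2C_\cX\norm{v-v_0}.
\]
When $\norm{v-v_0}\le\rho_0$, \eqref{eq:count} shows that each observation lies in at most $N(4\kappa\umu C_\cX\rho+\eta)$ pairs of $E(v)$. Otherwise we use the trivial bound $N=N\rho/\rho_0$. In both cases the number is at most $C_2N\rho$, where $C_2=(4\kappa\umu C_\cX+1)\vee\rho_0^{-1}$.

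\medskip\noindent\textit{Step 3: many inversions are costly.} Let $u=(v-v_0)/\norm{v-v_0}$, so that $u_1=0$. Put $z(x)=u^\top x-\E_{P^*}u^\top X$ and $A_\pm=\{x:\pm z(x)\ge a\}$. Under $P^*$, the variable $z(X)$ is centered, bounded by $2C_\cX$, and of variance at least $c_\sfX$. Its positive and negative parts therefore satisfy
\[
a+2C_\cX P^*(A_\pm)\ \ge\ \E_{P^*}z_\pm\ =\ \tfrac12\E_{P^*}|z|\ \ge\ \frac{c_\sfX}{4C_\cX}\ =\ 2a .
\]
So $P^*(A_\pm)\ge a/(2C_\cX)$. The sets $A_\pm$ depend only on $\widetilde x$. By Definition~\ref{def:nondeg}(b) and $Q\ge P^*/\kappa$, every interval $J\subseteq J_0$ satisfies
\[
Q(v_0^\top X\in J,\ X\in A_\pm)\ge\lambda|J|,\qquad \lambda:=\frac{\lmu_1a}{2\kappa C_\cX}.
\]
Take $C_1\ge2/(\lambda a)$, so that $\eta\le\lambda a\rho/2$. Then \eqref{eq:ulln} gives
\begin{equation}\label{eq:lower}
\#\{i:W_i\in J,\ X_i\in A_\pm\}\ge\lambda N|J|/2\quad\text{for all intervals }J\subseteq J_0\text{ with }|J|\ge a\rho .
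\end{equation}
Choose $i$ with $X_i\in A_-$ and $W_i$ in the upper half of $J_0$. Then choose $j$ with $X_j\in A_+$ and $W_j\in[W_i-2a\rho,\,W_i-a\rho]$. This interval lies in $J_0$ because $2a\rho\le\ell_1/3$. By \eqref{eq:lower} there are at least $(\lambda N\ell_1/4)(\lambda Na\rho/2)$ such pairs. Each belongs to $E(v)$, since
\[
v^\top(X_i-X_j)=W_i-W_j-\norm{v-v_0}\,\big(z(X_j)-z(X_i)\big)\le2a\rho-2a\norm{v-v_0}\le0 .
\]
As $2a\rho\le r_\sff$, each also has $\E\sgn(Y_i-Y_j)=2\psi(W_i,W_j)\ge2c_\sff a\rho$. All other terms of $S(v)$ have nonnegative mean by Assumption~\ref{as:model}. Therefore
\[
\E S(v)\ge c_2N^2\rho^2,\qquad c_2:=\lambda^2a^2\ell_1c_\sff/4 .
\]

\medskip\noindent\textit{Step 4: a union bound over orderings.} By Step~2, changing one $Y_i$ changes $S(v)$ by at most $2C_2N\rho$. Set $C_1=\max\{1,\,2/(\lambda a),\,C_2/c_2\}$. By (F2),
\[
\PP(S(v)\le0)\le\exp\Big(-\frac{c_2^2N\rho^2}{2C_2^2}\Big)\le e^{-N\eta^2/2}=n^{-128d}.
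\]
The sum $S(v)$ depends on $v$ only through $E(v)$. This set is cut out of the $\binom N2$ differences $X_i-X_j$ with $W_i>W_j$ by a half-space. By (F1), it takes at most $n^{2(d+1)}\le n^{4d}$ values. For each value attained by a distant $v$, apply the last display to one such $v$; this choice depends only on the contexts. With probability at least $1-n^{-3}$, all distant $v$ then have $S(v)>0$. Adding $\PP(\cE^c)$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:link}}

Here $T_i=v^\top X_i$, so $|T_i-W_i|\le\zeta$. Choose $C_3$ so that $h\ge C_3(\eta+\zeta)$ implies
\[
\zeta\le h/4,\qquad \eta\le\gamma h/2,\qquad p\,(2\kappa\umu\zeta+\eta)\le\gamma h/8 .
\]
Let $x$ satisfy \eqref{eq:mass}, and put $t=v^\top x$ and $I=\{i:|T_i-t|\le h\}$. The window $I$ contains every $i$ with $|W_i-v_0^\top x|\le h/2$. So \eqref{eq:ulln} gives $\#I\ge\gamma Nh/2$.

\medskip\noindent\textit{Step 1: the window controls polynomials.} Let $\tau=\gamma/(16(p+1)\kappa\umu)$, and let $q$ be a nonzero polynomial of degree at most $p$. Discard each $i\in I$ for which $T_i$ is within $\tau h$ of the real part of a complex root of $q$. The corresponding $W_i$ lie in at most $p$ intervals of length $2\tau h+2\zeta$. By \eqref{eq:count}, the number discarded is at most
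\[
pN\big(\kappa\umu(2\tau h+2\zeta)+\eta\big)\le\gamma Nh/4\le\#I/2 .
\]
For each remaining $i$ and each root $\omega$, we have $|t-\omega|\le h+|T_i-\omega|\le(1+1/\tau)|T_i-\omega|$. Multiplying over the roots gives $|q(t)|\le(1+1/\tau)^p|q(T_i)|$. Averaging over the remaining $i$ gives
\begin{equation}\label{eq:remez}
q(t)^2\le\frac{2(1+1/\tau)^{2p}}{\#I}\sum_{i\in I}q(T_i)^2 .
\end{equation}

\medskip\noindent\textit{Step 2: the noise.} Let $\Pi_I$ be the orthogonal projection of $\R^I$ onto $\{(q(T_i))_{i\in I}:\deg q\le p\}$. It depends on $x$ only through $I$. A window is a block of consecutive points among the sorted $T_i$, so there are at most $N^2$ nonempty windows. Apply (F3) to an orthonormal basis of the range of each $\Pi_I$, which involves at most $(p+1)N^2$ vectors in all. With probability at least $1-n^{-3}$, we get $\norm{\Pi_I\xi}\le C\sqrt{\log n}$ for every window.

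\medskip\noindent\textit{Step 3: the error.} By \eqref{eq:holder}, for $i\in I$ we can write $Y_i=q_t(T_i)+r_i+\xi_i$ with $|r_i|\le L(h^\beta+\zeta^b)$. The values of $\widehat q-q_t$ on the window form the vector $\Pi_I(r+\xi)$. Applying \eqref{eq:remez} to $\widehat q-q_t$ gives
\[
|\widehat q(t)-f(t)|\le C\,\frac{\norm r+\norm{\Pi_I\xi}}{\sqrt{\#I}}\le C\Big(h^\beta+\zeta^b+\sqrt{\frac{\log n}{Nh}}\Big).
\]
Finally, $|f(t)-g(x)|\le L\zeta^b$. Adding $\PP(\cE^c)$ completes the proof.\qed

\subsection{Accuracy in each epoch}

For $1\le m<M$, let $\cG_m$ be the event that $|\widehat g_{k,m}-g_k|\le\epsilon_m/16$ on $\cR_k(\frac54\epsilon_m)$ for every $k$. For $m=1$ we require this bound on all of $\cX$.

\begin{Lemma}\label{lem:sandwich}
On $\cG_1\cap\dots\cap\cG_m$, for every $x\in\cX$,
\begin{equation}\label{eq:sandwich}
\{k:\Delta_k(x)\le\tfrac34\epsilon_m\}\subseteq\cK_m(x)\subseteq\{k:\Delta_k(x)\le\tfrac54\epsilon_m\}.
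\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\cK$ contains the left side of \eqref{eq:sandwich}, and that $|\widehat g_k(x)-g_k(x)|\le\epsilon_m/8$ for all $k\in\cK$. Then $\cK$ contains an optimal arm, so $\max_{l\in\cK}\widehat g_l(x)-\widehat g_k(x)$ is within $\epsilon_m/4$ of $\Delta_k(x)$. Hence $F_x(\cK,\widehat g,\epsilon_m)$ satisfies both inclusions.

For $m=1$, the first filter keeps all arms, and this observation applies to the second. For $m\ge2$, it applies to the first filter by the induction hypothesis and $\cG_{m-1}$, since $\epsilon_{m-1}/16=\epsilon_m/8$. Every surviving arm then has $x\in\cR_k(\frac54\epsilon_m)$. So by $\cG_m$ the observation applies to the second filter too.
\end{proof}

\begin{Lemma}\label{lem:epoch}
Suppose that $n\ge8$ and $\log n>(2c_\sfm)^{2\beta+1}$. Then for $1\le m<M$,
\[
\PP(\cG_1\cap\dots\cap\cG_{m-1}\cap\cG_m^c)\le9Kn^{-3}.
\]
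\end{Lemma}

\begin{proof}
Condition on a history of the first $m-1$ epochs in $\cG_1\cap\dots\cap\cG_{m-1}$. Fix an arm $k$, and write $\epsilon=\epsilon_m$ and $\theta=2\kappa/C_\cT$. We first fix $C_\sfH$ and then take $\theta$ small.

\medskip\noindent\textit{The sampling law.} Arm $k$ is pulled at $x$ with probability $w(x)=\idc\{k\in\cK_{m-1}(x)\}/\#\cK_{m-1}(x)$. Let $\cR=\cX$ if $m=1$, and $\cR=\cR_k(\frac32\epsilon)$ otherwise. By Lemma~\ref{lem:sandwich}, $w\ge1/K$ on $\cR\supseteq\cQ_k$. Thus $\bar w=\E w(X)$ lies in $[1/\kappa,1]$. Given the rounds in which $k$ is pulled, $\cS_{k,m}$ is an i.i.d.\ sample. Its responses have the original conditional law, and its contexts have the law $Q=wP_X/\bar w$. This law satisfies
\begin{equation}\label{eq:dom}
Q\le\kappa P_X,\qquad Q\ge\kappa^{-1}P_X(\cdot\mid\cQ_k),\qquad Q\ge\kappa^{-1}P_X(\cdot\mid\cR).
\end{equation}
So $Q$ meets the requirements of Assumption~\ref{as:Q}. Let $N=\#\cS_{k,m}<n$. By (F4), $N\ge n_m/(2\kappa)$ except with probability $e^{-n_m/(8\kappa)}\le n^{-3}$. In that case
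\begin{equation}\label{eq:N}
N\ge\theta^{-1}(d+\log^2n)\,\epsilon^{-2/b},\qquad N\ge\theta^{-1}\big(\epsilon^{-2}\log n\big)^{\frac{2\beta+1}{2\beta}},
\end{equation}
and each half of the sample has at least $N/3\ge2$ points.

\medskip\noindent\textit{The scales.} By \eqref{eq:dim}, the value of $\eta$ for either half is at most $C(\log n)/\sqrt N$. For small $\theta$, Theorem~\ref{thm:index} applies to the first half, and it bounds $\zeta=C_\cX\norm{\widehat v-v_k}$ by a quantity of the same form. From \eqref{eq:h} and \eqref{eq:N} we then obtain
\begin{equation}\label{eq:scales}
\eta+\zeta\le C\Big(\frac h{C_\sfH}\wedge\sqrt\theta\,\epsilon^{1/b}\Big),\qquad
h\le\big(\theta^{\frac1{2\beta+1}}\vee C_\sfH\sqrt\theta\big)\epsilon^{1/\beta},\qquad
\frac{\log n}{Nh}\le\theta^{\frac{2\beta}{2\beta+1}}\epsilon^2 .
\end{equation}
The second bound uses $\log N\le\log n$ and $\epsilon^{1/b}\le\epsilon^{1/\beta}$. The third uses $h\ge N^{-1/(2\beta+1)}$. Put $\gamma=1\wedge\big(c_0(\lmu\wedge\lmu_\sfm)/\kappa\big)$, and fix $C_\sfH$ so large that $h\ge C_3(\eta+\zeta)$.

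\medskip\noindent\textit{The mass of the windows.} If $m=1$, then $h/2\le r_0$ for small $\theta$. Assumption~\ref{as:index} and \eqref{eq:dom} then give \eqref{eq:mass} for all $x\in\cX$.

Let $m\ge2$. By \eqref{eq:N}, $\epsilon\ge n^{-\beta/(2\beta+1)}$, so Assumption~\ref{as:regions}(ii) applies at both $\delta=\frac54\epsilon$ and $\delta=\frac32\epsilon$. Since $3\le N<n$, we have $h\ge(\log n/n)^{1/(2\beta+1)}$. For small $\theta$, therefore,
\[
c_\sfm n^{-\frac1{2\beta+1}}<h/2\le c_\sfm\big(\tfrac54\epsilon\big)^{1/\beta}.
\]
So for $x\in\cR_k(\frac54\epsilon)$, the set $A=v_k\circ\cR_k(\frac54\epsilon)$ has measure at least $c_0h$ within distance $h/2$ of $v_k^\top x$. Since $\Delta_k$ is continuous, $\cR$ contains a neighborhood in $\cX$ of each point of $\cR_k(\frac54\epsilon)$. Hence $A$ lies in the support of $v_k^\top X$ under $P_X(\cdot\mid\cR)$, where the density is at least $\lmu_\sfm$. With \eqref{eq:dom}, this gives \eqref{eq:mass} on $\cR_k(\frac54\epsilon)$.

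\medskip\noindent\textit{Conclusion.} Condition on the first half and apply Theorem~\ref{thm:link} to the second. By \eqref{eq:scales}, the error on the required set is at most
\[
C\Big(\theta^{\frac\beta{2\beta+1}}+\big(C_\sfH\sqrt\theta\big)^\beta+\theta^{b/2}\Big)\epsilon\ \le\ \epsilon/16
\]
for small $\theta$. Every smallness condition on $\theta$ holds once $C_\cT$ exceeds a polynomial in $\kappa$ and $C_\sfH$. The same bound holds with the halves exchanged, and so for the average. The total failure probability for arm $k$ is at most $(1+2\cdot4)n^{-3}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:MC}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $c_\epsilon$, and linearly on $C_\cT$. Since $\Reg(\widehat\pi)\le n$, we may assume that $n$ satisfies the conditions of Lemma~\ref{lem:epoch}, which do not involve $\kappa$. Since $n_m\ge4^m$, we have $M\le1+\log_4n$. By Lemma~\ref{lem:epoch}, the event that some $\cG_m$ fails contributes at most $n\cdot9KMn^{-3}\le9K$ to the regret.

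Outside that event, Lemma~\ref{lem:sandwich} shows that in each round $t$ of an epoch $m\ge2$,
\[
\Delta_{\pi_t}(X_t)\le\tfrac52\epsilon_m\,\idc\{0<\Delta_k(X_t)\le\tfrac52\epsilon_m\text{ for some }k\}.
\]
As $\frac52\epsilon_m\le\delta_0$, the right side has mean at most $C\epsilon_m^{1+\alpha}$ by Assumption~\ref{as:margin}. The same bound is trivial for $m=1$, because $\epsilon_1$ is a constant. Thus
\[
\Reg(\widehat\pi)\le9K+C\sum_{m=1}^M\#\cT_m\,\epsilon_m^{1+\alpha}.
\]
Put $\bar\epsilon=\sqrt{\log n}\;n^{-\beta/(2\beta+1)}$. The epochs with $\epsilon_m\le\bar\epsilon$ contribute at most $n\bar\epsilon^{\,1+\alpha}$ to the sum. For the others, $\#\cT_m$ is at most $2C_\cT$ times the sum of two terms $B\epsilon_m^{-r}$, with
\[
(B,r)=\Big(d+\log^2n,\ \frac2b\Big)\qquad\text{and}\qquad(B,r)=\Big((\log n)^{\frac{2\beta+1}{2\beta}},\ \frac{2\beta+1}\beta\Big).
\]
Both pairs satisfy $B\le C\log^2n$ and $B\bar\epsilon^{\,-r}\le Cn$. For the second pair, $B\bar\epsilon^{\,-r}=n$. For the first, use \eqref{eq:dim} and note that $\bar\epsilon^{\,-2/b}$ equals $n/\log^2n$ when $\beta=\frac12$, and is at most a power of $n$ with exponent below $1$ when $\beta>\frac12$. Since $\epsilon_m$ is geometric,
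\[
\sum_{m\le M:\ \epsilon_m>\bar\epsilon}B\,\epsilon_m^{1+\alpha-r}\le
\begin{cases}
CB\bar\epsilon^{\,1+\alpha-r}\le Cn\bar\epsilon^{\,1+\alpha}, & 1+\alpha<r,\\[2pt]
BM\le C\log^3n, & 1+\alpha\ge r.
\end{cases}
\]
Hence $\Reg(\widehat\pi)\le Cn\bar\epsilon^{\,1+\alpha}+C\log^3n$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MC}]
If $\beta<\frac12$, the condition on $d\ge1$ forces $n$ to be bounded, and $\Reg(\widehat\pi)\le n$ suffices. Let $\beta\ge\frac12$. If $\alpha\beta<\beta+1$, then
\[
\iota_1-\frac{1+\alpha}2=\frac{\beta+1-\alpha\beta}{2\beta(2\beta+1)}>0,
\]
so Theorem~\ref{thm:main} gives the claim. If $\alpha\beta\ge\beta+1$, the first term in Theorem~\ref{thm:main} is at most $C(\log n)^{\frac{2\beta+1}{2\beta}}\le C\log^2n$, and it is absorbed by $C(d+\log^2n)\log n$.
\end{proof}

\end{document}
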